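\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rem}{Remark}

\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Graphs where every $k$-subset of vertices locates several faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is \emph{$(1,\le\ell)$-identifying} if different sets of at most $\ell$ vertices have closed neighbourhoods that meet $C$ differently. Let $\Xi(k,\ell)$ be the largest order of a graph in which every $k$-subset has this property. Gravier, Janson, Laihonen and Ranto asked for the asymptotic value of $\Xi(k,\ell)/k$ when $\ell\ge2$.

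We show that the limit is $\rho_\ell=\ell^\ell/(\ell^\ell-(\ell-1)^{\ell-1})$. For $\ell=2$ and $\ell=3$ the difference $\rho_\ell k-\Xi(k,\ell)$ is bounded for infinitely many $k$, and symplectic graphs give exact values. For every $\ell\ge4$ the difference is of order $\sqrt k$.

When $\ell$ grows there is a phase transition. The excess $\Xi(k,\ell)-k$ is asymptotic to $k/(4\ell)$ for $\ell^2\ll k\ll\ell^2\log\ell$, and it is asymptotic to $k/(e\ell)$ if and only if $k\gg\ell^2\log\ell$.
\end{abstract}

\section{Introduction}

Identifying sets go back to Karpovsky, Chakrabarty and Levitin \cite{kcl}, who used them to find faulty processors in a network. When several faults may occur together, they are the graph counterpart of the superimposed codes of Kautz and Singleton \cite{ks}. Gravier, Janson, Laihonen and Ranto \cite{gjlr} studied graphs in which only the size $k$ of the identifying set matters. In such a graph of order $n$, the faults can still be located after any $n-k$ of the tests are lost. For one fault they proved that the largest possible order is $(2+o(1))k$. For several faults they left the problem open.

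All graphs $G=(V,E)$ are finite and simple. The closed neighbourhood of a vertex $x$ is $N[x]$, and $N[X]=\bigcup_{x\in X}N[x]$. We put $d_x=|N[x]|$ and write $\sd$ for the symmetric difference. Logarithms are natural unless a base is shown.

\begin{defin}
A set $C\subseteq V$ is \emph{$(1,\le\ell)$-identifying} if the sets $N[X]\cap C$, where $X\subseteq V$ and $|X|\le\ell$, are all different.
\end{defin}

\begin{defin}[\cite{gjlr}]
For $n\ge k$, the class $\Gr(n,k,\ell)$ consists of the graphs of order $n$ all of whose $k$-subsets are $(1,\le\ell)$-identifying. The largest $n$ for which this class is nonempty is $\Xi(k,\ell)$.
\end{defin}

The graph without edges shows that $\Xi(k,\ell)\ge k$. For $\ell\ge2$ it is proved in \cite{gjlr} that $\Xi(k,\ell)/k\le\ell/(\ell-1)$ and that $\Xi(k,2)/k\le1+1/\sqrt2$. The best examples given there are hypercubes, with $n\approx k+\log_2k$. The problem posed in \cite{gjlr} is to find $\limsup_k\Xi(k,\ell)/k$, and in particular to decide whether it exceeds $1$.

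Throughout the paper $\ell\ge2$, and
\[
c_\ell=\max_{0\le u\le1}u(1-u)^{\ell-1}=\frac{(\ell-1)^{\ell-1}}{\ell^\ell},
\qquad \rho_\ell=\frac1{1-c_\ell}.
\]
Thus $\rho_2=4/3$, $\rho_3=27/23$ and $\rho_4=256/229$. Theorems \ref{Tplotkin}, \ref{Ttwo}, \ref{Tthree}, \ref{Tgap} and \ref{Tcyc} together give our first main result.

\begin{thm}\label{TA}
Let $\ell\ge2$ be fixed. For $k\ge\ell$,
\[
\rho_\ell k-O(\sqrt k)\le\Xi(k,\ell)\le\rho_\ell k .
\]
Moreover, the following hold.
\begin{enumerate}
\item[(i)] $\Xi(k,2)=\frac43k-o(\sqrt k)$. For $k\ge3$ we have $\Xi(k,2)\le\frac43k-1$, with equality if and only if $k=3\cdot4^{m-1}$ for some integer $m\ge1$. The extremal graph is then unique.
\item[(ii)] $\Xi(k,3)=(27k-25)/23$ when $k=(23\cdot3^{2m-3}+1)/2$ for some integer $m\ge2$.
\item[(iii)] If $\ell\ge4$, then $\Xi(k,\ell)=\rho_\ell k-\Theta(\sqrt k)$.
\end{enumerate}
\end{thm}

So the bound $\rho_\ell k$ is attained infinitely often up to an additive constant precisely when $\ell\le3$. When the number of faults grows with $k$, even the leading term of $\Xi(k,\ell)-k$ changes.

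\begin{thm}\label{TB}
Let $\ell\to\infty$ and $k\ge\ell^2$.
\begin{enumerate}
\item[(i)] If $k/\ell^2\to\infty$ and $k/(\ell^2\log\ell)\to0$, then
\[
\Xi(k,\ell)-k=\Bigl(\frac14+o(1)\Bigr)\frac k\ell .
\]
\item[(ii)] We have
\[
\Xi(k,\ell)-k=\Bigl(\frac1e+o(1)\Bigr)\frac k\ell
\]
if and only if $k/(\ell^2\log\ell)\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
The assumption $k\ge\ell^2$ loses nothing. Hu and Zhang \cite{hz}, sharpening a result of Huang and Liu \cite{hl}, proved the following conjecture of Erd\H os, Frankl and F\"uredi. If no member of a family of more than $k$ nonempty subsets of a $k$-set lies in the union of at most $\ell-1$ others, then $k\ge\ell^2$. Applied to the sets $N[x]\cap C$, this gives $\Xi(k,\ell)=k$ for $k<\ell^2$. Our proofs do not use this result.
\end{rem}

\begin{rem}
The constant $c_\ell$ is known in coding theory. It is the relative distance at which the rate of the superimposed distance codes of D'yachkov, Rykov and Rashad \cite{drr} vanishes. Random graphs were used for identifying sets of vertices by Frieze \emph{et al.}\ \cite{fmmrs}. Section~\ref{Sbasic} adapts these two ideas, and this already gives the limit $\rho_\ell$. The main new results are the upper bounds in Sections \ref{Supper} and \ref{Slarge}, which show when the resulting Plotkin-type bound cannot be reached.
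\end{rem}

Section~\ref{Sbasic} restates the problem as one about distances. The exact values for $\ell=2,3$ are found in Section~\ref{Ssmall}, and the loss of order $\sqrt k$ for $\ell\ge4$ is proved in Section~\ref{Supper}. Section~\ref{Sfields} contains the matching constructions. Section~\ref{Slarge} deals with growing $\ell$ and ends with the cases that remain open. Table~\ref{tab} summarizes the results.

\section{Some basic results}\label{Sbasic}

For a graph $G$ define
\begin{align*}
D_\ell(G)&=\min\{|N[X]\sd N[Y]| : X\ne Y,\ |X|,|Y|\le\ell\},\\
m_j(G)&=\min\{|N[x]\setminus N[Y]| : x\notin Y,\ |Y|\le j\}.
\end{align*}
Let $D(n,\ell)$ be the maximum of $D_\ell(G)$ over the graphs of order $n$.

A set fails to be $(1,\le\ell)$-identifying exactly when it avoids one of the above symmetric differences. Hence, as noted in \cite{gjlr}, $G\in\Gr(n,k,\ell)$ if and only if $D_\ell(G)\ge n-k+1$. It follows that
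\begin{equation}\label{eXi}
\Xi(k,\ell)=\max\{n\ge k : n-D(n,\ell)<k\}.
\end{equation}
For fixed $\ell$, this turns an estimate $D(n,\ell)\ge c_\ell n-O(\sqrt n)$ into $\Xi(k,\ell)\ge\rho_\ell k-O(\sqrt k)$. The same holds with $o$ in place of $O$, and similarly for upper bounds.

\begin{lemma}\label{Lm}
$\min\{m_{\ell-1}(G),2m_\ell(G)\}\le D_\ell(G)\le m_{\ell-1}(G)$.
\end{lemma}

\begin{proof}
For the upper bound take $X=Y\cup\{x\}$. For the lower bound let $X\ne Y$. If one set contains the other, the smaller has at most $\ell-1$ elements, so $|N[X]\sd N[Y]|\ge m_{\ell-1}(G)$. Otherwise both $N[X]\setminus N[Y]$ and $N[Y]\setminus N[X]$ have at least $m_\ell(G)$ elements.
\end{proof}

\begin{thm}\label{Tplotkin}
For $n\ge\ell$,
\begin{equation}\label{eplotkin}
D(n,\ell)\le c_\ell\,n\Bigl(\frac n{n-1}\Bigr)^{\ell-1}\le c_\ell n+1 .
\end{equation}
Consequently $\Xi(k,\ell)\le\rho_\ell k$ for $k\ge\ell$.
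\end{thm}

\begin{proof}
Choose a vertex $x$ and an $(\ell-1)$-set $Y\not\ni x$ uniformly at random. A vertex $v$ lies in $N[x]\setminus N[Y]$ with probability at most
\[
\frac{d_v}n\Bigl(\frac{n-d_v}{n-1}\Bigr)^{\ell-1}\le c_\ell\Bigl(\frac n{n-1}\Bigr)^{\ell-1}.
\]
Summing over $v$ and using Lemma~\ref{Lm} gives the first inequality. The second follows from $(1+\frac1{n-1})^{\ell-1}\le1+2\ell/n$ and $\ell c_\ell\le\frac12$. Now apply \eqref{eXi}.
\end{proof}

\begin{thm}\label{Trandom}
If $n/(\ell^2\log\ell)\to\infty$, then $D(n,\ell)=(1+o(1))c_\ell n$.
\end{thm}

\begin{proof}
Take the random graph with edge probability $p=1/\ell$. For $x\notin Y$, the vertices outside $Y\cup\{x\}$ lie in $N[x]\setminus N[Y]$ independently, each with probability $p(1-p)^{|Y|}$. This is at least $c_\ell$ when $|Y|<\ell$, and at least $c_\ell/2$ when $|Y|=\ell$.

For fixed $\eta>0$, Chernoff's inequality shows that their number is below $1-\eta$ times its mean with probability $\exp(-\Omega(n/\ell))$. There are at most $(n+1)^{\ell+1}$ pairs $(x,Y)$ with $|Y|\le\ell$, and the hypothesis gives $\ell\log n=o(n/\ell)$. Lemma~\ref{Lm} and Theorem~\ref{Tplotkin} complete the proof.
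\end{proof}

\section{Small $\ell$}\label{Ssmall}

Let $B$ be a nondegenerate alternating form on $\mathbb F_q^{2m}$. The vertices of the \emph{symplectic graph} $\Sp(2m,q)$ are the one-dimensional subspaces, and distinct vertices $x,y$ are adjacent if $B(x,y)=0$. This graph has order $(q^{2m}-1)/(q-1)$, and $N[x]$ is the hyperplane $x^\perp$.

\begin{lemma}\label{Lsp}
$D_2(\Sp(2m,2))\ge4^{m-1}$ for $m\ge1$, and $D_3(\Sp(2m,3))\ge2\cdot3^{2m-3}$ for $m\ge2$.
\end{lemma}

\begin{proof}
Let $x\notin Y\ne\emptyset$. None of the linear forms $B(y,\cdot)$, $y\in Y$, vanishes identically on $x^\perp$. Let $\pi$ be the proportion of vectors of $x^\perp$ at which all of them are nonzero. Then $|N[x]\setminus N[Y]|=\pi q^{2m-1}/(q-1)$.

For $q=2$ we have $\pi=\frac12$ if $|Y|=1$, and $\pi\ge\frac14$ if $|Y|=2$. For $q=3$ we have $\pi\ge\frac49$ if the forms have at most two different kernels in $x^\perp$. With three different kernels, $\pi$ is $\frac8{27}$ or $\frac29$, according as the forms have rank $3$ or $2$. Now use Lemma~\ref{Lm}.
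\end{proof}

\begin{thm}\label{Ttwo}
For $k\ge3$ we have $\Xi(k,2)\le\frac43k-1$. A graph in $\Gr(n,k,2)$ has $n=\frac43k-1$ if and only if it is $\Sp(2m,2)$ and $k=3\cdot4^{m-1}$ for some $m\ge1$.
\end{thm}

\begin{proof}
Let $G\in\Gr(n,k,2)$ and $D=D_2(G)\ge n-k+1$. By \eqref{eplotkin}, $4D\le n+1+\frac1{n-1}$, so $4D\le n+1$. This gives $n\le\frac43k-1$. By Lemma~\ref{Lsp}, the symplectic graphs attain this bound.

Suppose that equality holds, so that $n=4D-1$. Then
\[
n(n-1)D\le\sum_{x\ne y}|N[x]\setminus N[y]|=\sum_vd_v(n-d_v)\le\frac{n(n^2-1)}4=n(n-1)D .
\]
Hence $|N[x]\setminus N[y]|=D$ for all $x\ne y$, and the sets $S_x=V\setminus N[x]$ have a common size $s\in\{2D-1,2D\}$. For distinct $x,y,z$,
\begin{equation}\label{etriple}
|S_x\cap(S_y\sd S_z)|=|N[\{x,y\}]\sd N[\{x,z\}]|\ge D .
\end{equation}
Summing over $x\ne y,z$ gives $2Ds-2D\ge(n-2)D$. Thus $s=2D$.

Define a symmetric matrix $h$, indexed by $V\cup\{0\}$, by $h(x,v)=-1$ if $x\in V$ and $v\in S_x$, and $h(x,v)=1$ otherwise. It is a Hadamard matrix. For distinct $y,z\in V$, the pointwise product $h_yh_z$ of two rows is orthogonal to $h_0$, $h_y$ and $h_z$. Its inner product with any other row $h_x$ is $4(|S_x\cap(S_y\sd S_z)|-D)$, which is nonnegative by \eqref{etriple}.

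So $h_yh_z$ is a nonnegative combination of the rows. The coefficients sum to $1$, by evaluation at $0$, and their squares sum to $1$, by comparison of norms. Hence $h_yh_z$ is a row. (This step is familiar from the theory of hypergroups; compare \cite{bh}.)

The rows therefore form an elementary abelian $2$-group, and we transfer this structure to $V\cup\{0\}$. Since $h$ is symmetric, $h=(-1)^B$ for a bilinear form $B$. It is nondegenerate because the rows are distinct, and alternating because $x\in N[x]$. Thus $G=\Sp(2m,2)$ for some $m$.
\end{proof}

\begin{thm}\label{Tthree}
If $m\ge2$ and $k=(23\cdot3^{2m-3}+1)/2$, then $\Xi(k,3)=(9^m-1)/2=(27k-25)/23$.
\end{thm}

\begin{proof}
Put $n=(9^m-1)/2$. Then $n-k+1=2\cdot3^{2m-3}=(4n+2)/27$, so $\Sp(2m,3)\in\Gr(n,k,3)$ by Lemma~\ref{Lsp}. Theorem~\ref{Tplotkin} gives $\Xi(k,3)\le\rho_3k<n+2$. The order $n+1$ is excluded because
\[
D(n+1,3)\le\frac{4(n+1)^3}{27n^2}<\frac{4n+2}{27}+1=n-k+2 .\qedhere
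\]
\end{proof}

\section{Upper estimates on the order}\label{Supper}

We next show that nothing like the symplectic graphs exists for $\ell\ge4$. The idea is as follows. In a nearly extremal graph, the neighbourhoods must behave like pairwise independent events even on the complement of a fixed neighbourhood $N[z]$. There are $n-1$ such events but only about $(1-1/\ell)n$ points, which is too few. The final estimate is in the spirit of Welch's bound \cite{welch}.

\begin{thm}\label{Tgap}
For each $\ell\ge4$ there is $\kappa>0$ such that $D(n,\ell)\le c_\ell n-\kappa\sqrt n$ for all large $n$.
\end{thm}

\begin{proof}
Put $r=\ell-1\ge3$, $p=1/\ell$ and $c=c_\ell=p(1-p)^r$. Let $a_x$ be the indicator function of $N[x]$, and let $\bar a_x=1-a_x$. We write $\E_v$ for the average over $v\in V$. If the theorem is false, then by Lemma~\ref{Lm} there is a sequence of graphs with $n\to\infty$ in which
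\begin{equation}\label{ehyp}
\E_v\,a_{x_0}\bar a_{x_1}\cdots\bar a_{x_r}\ge c-o(n^{-1/2})
\end{equation}
uniformly over distinct vertices $x_0,\dots,x_r$.

\emph{Step 1: the degrees.} Let $u_0(v)=d_v/n$. Independent random vertices $x_0,\dots,x_r$ are distinct with probability $1-O(1/n)$. So \eqref{ehyp} gives $\E_v\,u_0(1-u_0)^r\ge c-o(n^{-1/2})$. On $[0,1]$, the function $c-u(1-u)^r$ is at least a positive constant times $(u-p)^2$. Hence $\E_v(u_0-p)^2=o(n^{-1/2})$.

It follows that there is a set $V'$ of $n-o(\sqrt n)$ vertices on which $u_0=p+o(1)$ uniformly. Inequality \eqref{ehyp} remains true with the extra factor $\mathbf 1_{V'}$.

The average over $z\in V$ of $\E_v\,u_0(1-u_0)^{r-1}\bar a_z$ is at most $c$. Fix a vertex $z$ for which this quantity is at most $c$, and put $W=V'\setminus N[z]$. From now on $x$ and $y$ range over $V\setminus\{z\}$, and we use $u=\E_xa_x=u_0+O(1/n)$.

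\emph{Step 2: two inequalities.} Define
\begin{align*}
\alpha&=\mathbf 1_W\,u(1-u)^{r-3}, & P(x,y)&=\E_v\,\alpha\,\bar a_x\bar a_y,\\
\beta&=\mathbf 1_W\,(1-u)^{r-2}, & Q(x,y)&=\E_v\,\beta\,a_x\bar a_y .
\end{align*}
In \eqref{ehyp}, with the factor $\mathbf 1_{V'}$, fix either $(x_1,x_2,x_3)=(z,x,y)$ or $(x_0,x_1,x_2)=(x,z,y)$. Average the other vertices over $V\setminus\{z\}$. This gives a number $c'=c-o(n^{-1/2})$ such that
\[
P(x,y)\ge c'\quad\text{and}\quad Q(x,y)\ge c'\qquad(x\ne y).
\]
Both $P$ and $Q$ have mean $\mu=\E_v\,\mathbf 1_Wu(1-u)^{r-1}$. Thus $\mu\ge c'-O(1/n)$, while $\mu\le c+O(1/n)$ by the choice of $z$. Hence $\mu-c'=o(n^{-1/2})$, and also $|W|/n\to1-p$.

On the diagonal, $Q(x,x)=0$ and $\E_xP(x,x)=c/(1-p)+o(1)$. All other terms of the following average are nonnegative, so
\begin{equation}\label{elow}
\E_{x,y}(P-c')(Q-c')\ge-\frac{c^2p/(1-p)+o(1)}n=-\frac{p^3(1-p)^{2r-1}+o(1)}n .
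\end{equation}

\emph{Step 3: an upper bound for the same average.} Put
\begin{align*}
K(v,w)&=\E_x\bigl(a_x(v)-u(v)\bigr)\bigl(a_x(w)-u(w)\bigr),\\
\langle f,g\rangle&=\E_{v,w}f(v)g(w)K(v,w),\qquad
\Lambda=\E_{v,w}\,\alpha(v)\beta(w)K(v,w)^2 .
\end{align*}
The form $\langle\cdot,\cdot\rangle$ is positive semidefinite. We have
\begin{align*}
\E_x\,\bar a_x(v)a_x(w)&=(1-u(v))u(w)-K(v,w),\\
\E_y\,\bar a_y(v)\bar a_y(w)&=(1-u(v))(1-u(w))+K(v,w).
\end{align*}
Multiplying these and using $\alpha(1-u)=\beta u$, we get
\begin{equation}\label{eexp}
\E_{x,y}(P-c')(Q-c')=(\mu-c')^2+\langle\beta u,\beta(2u-1)\rangle-\Lambda .
\end{equation}

Let $f=\beta u$ and $g=\beta(u-p)$. Since $2u-1=-(r-1)u+(r+1)(u-p)$, the middle term of \eqref{eexp} is
\[
-(r-1)\langle f,f\rangle+(r+1)\langle f,g\rangle\le\frac{(r+1)^2}{4(r-1)}\langle g,g\rangle .
\]
On $W$ the function $\alpha$ is bounded away from zero, and $\beta\le1$. So the Cauchy--Schwarz inequality gives
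\begin{align*}
\langle g,g\rangle&\le\E_v(u-p)^2\cdot\bigl(\E_{v,w}\,\beta(v)^2\beta(w)^2K(v,w)^2\bigr)^{1/2}\\
&=o(n^{-1/2})\sqrt\Lambda=o(\Lambda+1/n).
\end{align*}
Thus \eqref{eexp} is at most $-(1-o(1))\Lambda+o(1/n)$.

Finally, all terms of $\Lambda$ are nonnegative. Those with $v=w$ give
\[
\Lambda\ge\frac1n\,\E_v\,\alpha\beta\,u^2(1-u)^2=\frac{p^3(1-p)^{2r-2}+o(1)}n .
\]
Since $(1-p)^{2r-2}>(1-p)^{2r-1}$, this contradicts \eqref{elow}.
\end{proof}

\section{Graphs from finite fields}\label{Sfields}

Our first construction uses character sums in the way that Graham and Spencer \cite{gs} did for Paley tournaments. We need Weil's bound \cite[Theorem~5.41]{ln}. If $\chi$ is a multiplicative character of $\mathbb F_q$ of order $\ell$, and $f$ is a monic polynomial with $s$ distinct roots that is not an $\ell$th power, then $|\sum_v\chi(f(v))|\le(s-1)\sqrt q$.

\begin{thm}\label{Tcyc}
For each fixed $\ell\ge2$ we have $D(n,\ell)\ge c_\ell n-O(\sqrt n)$. Moreover, $D(n,2)\ge n/4-o(\sqrt n)$.
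\end{thm}

\begin{proof}
Let $n$ be large. By the prime number theorem for progressions, with its classical error term, there is a prime $q\equiv1\pmod{2\ell}$ with $n\le q\le n+n/\log^2n$. Let $\chi$ have order $\ell$, and join $x,y\in\mathbb F_q$ when $\chi(x-y)=1$. This relation is symmetric because $\chi(-1)=1$.

Put $p=1/\ell$. For $v\ne y$, the indicator of $v\in N[y]$ is $p\sum_{i=0}^{\ell-1}\chi^i(v-y)$. Fix $j\le\ell+1$ vertices, and prescribe $i$ of them to which $v$ is to be adjacent. By expanding the product of indicators and applying Weil's bound, we find that
\[
qp^i(1-p)^{j-i}+O(\sqrt q)
\]
vertices $v$ have this adjacency pattern. When $\ell=2$ and $j=2$ the error is $O(1)$, since the graph is a Paley graph.

Now delete a random set of $q-n$ vertices. By Hoeffding's inequality, the number deleted from a given set differs from its mean by more than $\sqrt n/\log^{1/4}n$ with probability at most $2\exp(-2\log^{3/2}n)$. There are only polynomially many patterns. So we obtain a graph of order $n$ in which every pattern count has been multiplied by $n/q$, up to an error $o(\sqrt n)$. The first claim follows from Lemma~\ref{Lm}, because $2p(1-p)^\ell\ge c_\ell$.

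Let $\ell=2$. In the graph just obtained, each pattern on two vertices occurs $n/4+o(\sqrt n)$ times, and each pattern on three vertices occurs $n/8+O(\sqrt n)$ times. Delete every edge independently with probability $\eps=A/\sqrt n$, where $A$ is a constant. For distinct $x,y,z$ we then have
\begin{align*}
\E\,|N[x]\setminus N[y]|&=(1-\eps)(1+\eps)\,n/4+o(\sqrt n),\\
\E\,|N[x]\setminus N[\{y,z\}]|&=(1-\eps)(1+\eps)^2\,n/8+O(\sqrt n),
\end{align*}
where the last implied constant does not depend on $A$.

Up to $O(1)$, each of these sizes is a sum of independent indicators with total variance $O(\sqrt n)$. By Bernstein's inequality, with high probability all of them are within $n^{1/3}$ of their means. For large $A$ we get $m_1\ge n/4-o(\sqrt n)$ and $m_2\ge n/8$. Lemma~\ref{Lm} applies again.
\end{proof}

This completes the proof of Theorem~\ref{TA}. For growing $\ell$ we use F\"uredi's graphs without large complete bipartite subgraphs \cite{furedi}.

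\begin{thm}\label{Tfuredi}
If $\ell\to\infty$, $n/\ell^2\to\infty$ and $n\le\ell^2\log^2\ell$, then $D(n,\ell)\ge(\frac14-o(1))n/\ell$.
\end{thm}

\begin{proof}
Let $h=\lceil n/(4\ell^2)\rceil$. Since $h=O(\log^2\ell)$, the Siegel--Walfisz theorem gives a prime $q\equiv1\pmod h$ with
\[
\sqrt{hn+1}\le q\le(1+o(1))\sqrt{hn}=(1+o(1))\frac n{2\ell}.
\]
Let $H\le\mathbb F_q^*$ have order $h$. The vertices are the $(q^2-1)/h=(1+o(1))n$ orbits of $H$ on $\mathbb F_q^2\setminus\{0\}$. The distinct orbits of $(x_1,x_2)$ and $(y_1,y_2)$ are adjacent if $x_1y_1+x_2y_2\in H$.

Every vertex has at least $q-1$ neighbours. Two distinct vertices have at most $h$ common neighbours, since a nonsingular linear system has one solution for each of the $h^2$ right-hand sides in $H\times H$, and proportional vectors from different orbits give no solutions.

By Hoeffding's inequality, in a random induced subgraph of order $n$ all degrees are $(1-o(1))q$ with high probability. Also $|N[x]\cap N[y]|\le h+2$ for $x\ne y$. Hence this subgraph satisfies
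\[
D_\ell\ge m_\ell\ge(1-o(1))q-\ell(h+2)=\Bigl(\frac14-o(1)\Bigr)\frac n\ell .\qedhere
\]
\end{proof}

\section{On $\Gr(n,k,\ell)$ for large $\ell$}\label{Slarge}

In Theorem~\ref{Tplotkin} a neighbourhood is covered by random neighbourhoods, and these overlap. We now show that for $n=O(\ell^2\log\ell)$ some or all of the overlap can be avoided, in every graph.

The first lemma is a form of R\"odl's nibble \cite{rodl}. For uniform hypergraphs with edges of size $o(\log d)$, results of this kind are due to Alon, Bollob\'as, Kim and Vu \cite{abkv}. We need sets of different sizes, as well as partial covers by sets of size up to a multiple of $\log d$, so we give a proof.

Call a family $(e_z)$ of subsets of a set $R$ a \emph{$(d,b)$-system} if the following three conditions hold, counting the sets by their indices. Every element of $R$ lies in exactly $d$ of the sets. Every set has at most $b$ elements. Any two elements lie together in at most $b$ of the sets.

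\begin{lemma}\label{Lnibble}
Fix $T\ge2$ and $\eps_1,\dots,\eps_T>0$. Put $t_i=\eps_1+\dots+\eps_i$, $t_0=0$ and $\gamma_T=4^{-T}/(8T)$. Consider $(d,b)$-systems of at most $n$ subsets of $R$, where $d\to\infty$, $|R|\to\infty$ and $t_{T-1}b\le\gamma_T\log d$. Then one can choose at most
\[
(1+o(1))\,\frac nd\sum_{i=1}^T\eps_ie^{-t_{i-1}}
\]
of the sets so that at most $(e^{-t_T}+o(1))|R|$ elements remain uncovered.
\end{lemma}

\begin{proof}
Discard the empty sets and let $U_0=R$. In round $i$, select each $e_z\subseteq U_{i-1}$ independently with probability $1-\exp(-\eps_i\omega_z)$, where
\[
\omega_z=e^{t_{i-1}(|e_z|-1)}/d .
\]
Let $U_i$ consist of the elements of $U_{i-1}$ that lie in no selected set.

Put $s_i=2+2b(T-i)$ and $\theta_i=4^{-i}$. We claim that, uniformly for $S\subseteq R$ with $|S|\le s_i$,
\begin{equation}\label{eclaim}
\P(S\subseteq U_i)=e^{-t_i|S|}\bigl(1+O(d^{-\theta_i})\bigr).
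\end{equation}
Note that $s_0\le4bT=O(\log d)$, and that $e^{t_{T-1}s_0}\le\lambda$, where $\lambda=d^{\theta_T/2}$.

The claim is trivial for $i=0$. Assume it for $i-1$, and write $t=t_{i-1}$ and $\delta=d^{-\theta_{i-1}}$. Let $|S|\le s_i$, and condition on $S\subseteq U_{i-1}$. Given $U_{i-1}$, the probability that $S\subseteq U_i$ is $e^{-\eps_iX}$, where $X$ is the sum of $\omega_z$ over the sets $e_z\subseteq U_{i-1}$ that meet $S$. We apply the induction hypothesis to $S$, $S\cup e_z$ and $S\cup e_z\cup e_{z'}$. With sums over the sets that meet $S$, this gives
\begin{align*}
\E X&=\frac{1+O(\delta)}d\sum_ze^{t(|e_z\cap S|-1)},\\
\E X^2&=\frac{1+O(\delta)}{d^2}\sum_{z,z'}e^{t(|e_z\cap S|+|e_{z'}\cap S|-2+|(e_z\cap e_{z'})\setminus S|)}.
\end{align*}

At most $|S|^2b$ sets meet $S$ more than once, so the first sum has $d|S|+O(\log^4d)$ terms. For each $z$, at most $|S|b^2$ sets $e_{z'}$ meet both $S$ and $e_z\setminus S$. Apart from these two kinds of exceptions, every term of either sum equals $1$. The exceptional terms are at most $\lambda$. Since $1/d\le\delta$, we obtain
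\[
\E(X-|S|)^2\le\delta\lambda\,(\log d)^{O(1)} .
\]

Now $|\E e^{-\eps_iX}-e^{-\eps_i|S|}|\le\eps_i\,\E\bigl|X-|S|\bigr|$. Also $e^{\eps_i|S|}=O(\lambda)$; for $i=T$ this holds because $|S|\le2$. So the relative error in \eqref{eclaim} is at most $\delta^{1/2}\lambda^{3/2}(\log d)^{O(1)}=O(d^{-\theta_i})$. The claim follows.

By \eqref{eclaim} with $|S|\le2$ and Chebyshev's inequality, $|U_T|=(e^{-t_T}+o(1))|R|$ with probability $1-o(1)$. By \eqref{eclaim} with $S=e_z$, the expected number of sets selected in round $i$ is at most $(1+o(1))\eps_ie^{-t_{i-1}}n/d$. For any fixed $\eta>0$, Markov's inequality shows that the total is at most $1+\eta$ times its mean with probability at least $\eta/(1+\eta)$. Hence both requirements can be met together.
\end{proof}

To find such a system in a graph, we use the following greedy procedure. The \emph{$b$-reduction} of a vertex $v$ starts with the set $N[v]$. As long as some $N[z]$ with $z\ne v$ contains more than $b$ of the remaining vertices, it removes these vertices. The set that is left is denoted by $R_v$. Thus
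\[
|R_v\cap N[z]|\le b\qquad\text{for all }z\ne v .
\]
The next lemma is where the symmetry of adjacency is used. It converts small intersections of neighbourhoods into small codegrees.

\begin{lemma}\label{Lsystem}
Let $x\in L\subseteq V$, and suppose that $|R_v|\ge d+1$ for all $v\in L$. Then there is a $(d,b)$-system $(e_z)_{z\in V\setminus\{x\}}$ of subsets of $R_x\cap L$ with $e_z\subseteq N[z]$ for all $z$.
\end{lemma}

\begin{proof}
For each $v\in R_x\cap L$ choose $R_v'\subseteq R_v\setminus\{x\}$ of size $d$. Put
\[
e_z=\{v\in R_x\cap L : z\in R_v'\}.
\]
Each $v$ lies in exactly $d$ of these sets. Since $z\in N[v]$ implies $v\in N[z]$, we have $e_z\subseteq R_x\cap N[z]$, and so $|e_z|\le b$. Two distinct vertices $v,w$ lie together in $|R_v'\cap R_w'|\le|R_v\cap N[w]|\le b$ of the sets.
\end{proof}

We also use random covers. By choosing $s$ independent uniform vertices from $V\setminus\{x\}$, we see that for every $S\subseteq V$ there is $Y\subseteq V\setminus\{x\}$ with $|Y|\le s$ and
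\begin{equation}\label{erand}
|S\setminus N[Y]|\le\sum_{v\in S}e^{-s(d_v-1)/n}.
\end{equation}
In the next two proofs we write $a=n/\ell$ and $d_v=\tau_va$. Note that $a\ge\ell$ when $n\ge\ell^2$.

\begin{thm}\label{Tquarter}
If $\ell\to\infty$ and $\ell^2\le n=o(\ell^2\log\ell)$, then $D(n,\ell)\le(\frac14+o(1))n/\ell$.
\end{thm}

\begin{proof}
Let $G$ have order $n$. By Lemma~\ref{Lm}, it suffices to cover all but $(\frac14+o(1))a$ vertices of some $N[x]$ with $\ell-1$ other neighbourhoods.

Fix a small $\eps>0$, and choose $C\ge1/\eps$ with $Ce^{-\eps C}\le\eps$. Put $s=\lceil\eps\ell\rceil$ and $L=\{v:\tau_v\le C\}$. The term of a vertex $v$ in \eqref{erand} is at most $2e^{-\eps\tau_v}$.

If $L$ is empty, let $x$ have minimum degree. Then \eqref{erand} leaves at most $2\tau_xe^{-\eps\tau_x}a\le2\eps a$ vertices of $N[x]$ uncovered, and we are done.

Otherwise let $b=\lceil Ca/s\rceil$, so that $b=o(\log\ell)$. The $b$-reduction of a vertex of $L$ takes at most $s$ steps. Choose $x\in L$ for which $w=|R_x|$ is least. We use at most $s$ neighbourhoods to cover $N[x]\setminus R_x$. By \eqref{erand}, another $s$ neighbourhoods cover all but $2Ce^{-\eps C}a\le2\eps a$ vertices of $N[x]\setminus L$. This leaves $\ell'=\ell-1-2s$ neighbourhoods for $R=R_x\cap L$. We may assume that $|R|>\eps a$.

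By the choice of $x$, Lemma~\ref{Lsystem} gives a $(w-1,b)$-system on $R$. Here $w>\eps\ell$, so $b=o(\log w)$. Apply Lemma~\ref{Lnibble} with all $\eps_i$ equal to $\eps$, and with $T\ge2$ so large that $e^{-\eps T}<\eps/C$. Since $\eps/(1-e^{-\eps})<1+\eps$, we obtain
\[
M\le(1+\eps)n/w
\]
neighbourhoods that cover all but $\eps a$ vertices of $R$.

If $M>\ell'$, assign each covered vertex to one of these neighbourhoods that contains it, and keep the $\ell'$ neighbourhoods with the most vertices assigned. The number of vertices lost is at most
\[
w\Bigl(1-\frac{\ell'}M\Bigr)\le w-\frac{\ell'w^2}{(1+\eps)n}\le\frac{(1+\eps)n}{4\ell'} .
\]
In all cases $m_{\ell-1}(G)\le(1+\eps)n/(4\ell')+3\eps a$ for large $\ell$. Let $\eps\to0$.
\end{proof}

\begin{thm}\label{Twindow}
For every $K>0$ there is $\kappa>0$ such that $D(n,\ell)\le(1/e-\kappa)n/\ell$ whenever $\ell$ is large and $\ell^2\le n\le K\ell^2\log\ell$.
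\end{thm}

\begin{proof}
Otherwise there is a sequence of graphs in this range with $\ell\to\infty$ and
\begin{equation}\label{enear}
m_{\ell-1}(G)\ge(1/e-o(1))a .
\end{equation}

\emph{Step 1: the degrees.} Put $f(v)=e^{-(\ell-1)(d_v-1)/n}$. By \eqref{erand} and \eqref{enear},
\begin{equation}\label{ef}
\sum_{v\in N[x]}f(v)\ge(1/e-o(1))a\qquad\text{for every }x .
\end{equation}
Uniformly in $v$ we have $\tau_vf(v)\le\tau_ve^{-\tau_v}+o(1)$. Averaging \eqref{ef} over $x$ therefore gives $\frac1n\sum_v\tau_ve^{-\tau_v}\ge1/e-o(1)$. So there is a set $L_0$ of $n-o(n)$ vertices on which $\tau_v=1+o(1)$ and $f(v)=1/e+o(1)$ uniformly.

Next,
\[
\sum_x\sum_{v\in N[x]\setminus L_0}f(v)=a\sum_{v\notin L_0}\tau_vf(v)=o(an).
\]
Together with \eqref{ef}, this gives a set $L\subseteq L_0$ of $n-o(n)$ vertices such that, uniformly for $v\in L$, we have $|N[v]\cap L_0|\ge(1-o(1))a$. Hence also $|N[v]\setminus L_0|=o(a)$. Since $\sum_{v\in L_0\setminus L}d_v=o(an)$, we can fix $x\in L$ with $|N[x]\setminus L|=o(a)$.

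\emph{Step 2: the reductions are short.} Let $b=\lceil2a/\ell\rceil$, which is at most $3K\log\ell$ for large $\ell$. Suppose that the $b$-reduction of $v\in L$ removes $\sigma a$ vertices. It then takes at most $\sigma\ell/2$ steps. Apply \eqref{erand} to $R_v$ with the rest of the $\ell-1$ neighbourhoods. The number of vertices of $N[v]$ left uncovered is at most
\[
\bigl((1-\sigma)e^{-1+\sigma/2}+o(1)\bigr)a\le\bigl(e^{-1-\sigma/2}+o(1)\bigr)a .
\]
By \eqref{enear}, $\sigma=o(1)$ uniformly on $L$. So every such reduction takes $o(\ell)$ steps and leaves $|R_v|=(1+o(1))a$.

\emph{Step 3: two rounds suffice.} Lemma~\ref{Lsystem} gives a $(d,b)$-system on $R=R_x\cap L$, where both $d$ and $|R|$ are $(1+o(1))a$. Let $\eps_1=\min\{\frac12,\gamma_2/(4K)\}$, and choose $\eps_2$ with
\[
1-\eps_1<\eps_2<(1-\eps_1)e^{\eps_1}.
\]
Then $\eps_1b\le\gamma_2\log d$ for large $\ell$, so Lemma~\ref{Lnibble} applies with $T=2$. Together with the reduction of $x$, it uses at most $(\eps_1+\eps_2e^{-\eps_1}+o(1))\ell\le\ell-1$ neighbourhoods. These leave at most $(e^{-\eps_1-\eps_2}+o(1))a$ vertices of $N[x]$ uncovered. Since $\eps_1+\eps_2>1$, this contradicts \eqref{enear}.
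\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
For $n=\Xi(k,\ell)$ we have $n=(1+o(1))k$ by Theorem~\ref{Tplotkin}, and $n-k<D(n,\ell)$ by \eqref{eXi}. Conversely, suppose that $D(n,\ell)\ge(\lambda-o(1))n/\ell$ whenever $n=(1+o(1))k$, where $\lambda>0$ is a constant. Taking $n=k+\lfloor(\lambda-\eps)k/\ell\rfloor$ in \eqref{eXi} shows that $\Xi(k,\ell)-k\ge(\lambda-o(1))k/\ell$.

Part (i) now follows from Theorems \ref{Tfuredi} and \ref{Tquarter}. The ``if'' direction of (ii) follows from Theorem~\ref{Trandom}, since $\ell c_\ell\to1/e$. If $k/(\ell^2\log\ell)$ does not tend to infinity, it is bounded along a subsequence. Theorem~\ref{Twindow} applies to that subsequence and gives the ``only if'' direction.
\end{proof}

We have not found the leading constant in the two boundary ranges $k=\Theta(\ell^2)$ and $k=\Theta(\ell^2\log\ell)$. In the second range, Theorems \ref{Tfuredi} and \ref{Twindow} show that it is at least $\frac14$ and bounded away from $1/e$.

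\begin{problem}
Determine the asymptotic behaviour of $(\Xi(k,\ell)-k)\ell/k$ in these two ranges.
\end{problem}

\begin{problem}
Is $\frac43k-\Xi(k,2)$ bounded? Is $\frac{27}{23}k-\Xi(k,3)$ of order $\sqrt k$ for most $k$?
\end{problem}

\begin{table}[h]
\caption{The value of $\Xi(k,\ell)$, and the graphs that give the lower bounds. The last two rows are for $\ell\to\infty$.}
\label{tab}
\medskip
\centering
\footnotesize
\begin{tabular}{lll}
range & $\Xi(k,\ell)$ & example\\
\hline
$\ell=2$, $k=3\cdot4^{m-1}$ & $\frac43k-1$ & $\Sp(2m,2)$\\
$\ell=2$ & $\frac43k-o(\sqrt k)$ & thinned Paley graphs\\
$\ell=3$, $k=(23\cdot3^{2m-3}+1)/2$ & $(27k-25)/23$ & $\Sp(2m,3)$\\
$\ell=3$ & $\frac{27}{23}k-O(\sqrt k)$ & Theorem~\ref{Tcyc}\\
$\ell\ge4$ fixed & $\rho_\ell k-\Theta(\sqrt k)$ & Theorem~\ref{Tcyc}\\
$k<\ell^2$ & $k$ (by \cite{hz}) & no edges\\
$\ell^2\ll k\ll\ell^2\log\ell$ & $k+(\frac14+o(1))k/\ell$ & F\"uredi graphs\\
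$k\gg\ell^2\log\ell$ & $k+(\frac1e+o(1))k/\ell$ & random graphs
\end{tabular}
\end{table}

\end{document}
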